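# Noncommutative Kučera–Gács coding: on what a random sequence of qubits can store

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kučera–Gács theorem, by which every sequence of bits is computable from a Martin-Löf random one, is restated for states of the infinite qubit chain.

Classically the code is affine, and $n+O(\log n)$ random bits yield $n$ bits of the message. We prove that both features are lost for qubits. An affine code with an exact streaming decoder gives random codewords only to messages that were already random.

For arbitrary codes, $n$ qubits of message cost $\Theta(2^n)$ random qubits at every fixed error in $(0,1/2)$. If the qubits must be emitted one after another, with small fixed error, the cost is $4^n$ up to a factor $\log n$.

## I. Introduction

Algorithmic Information Theory asks when an individual object, rather than an ensemble, is random. For sequences of bits the standard answer is Martin-Löf's [1].

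Segre [2] proposed to carry this answer over to sequences of qubits, with the spin-chain algebra in place of Cantor space and the maximum-entropy state in place of Lebesgue measure. Nies and Scholz [3] gave the definition now in use. They constructed a universal test and showed that the notion agrees with Martin-Löf's on sequences of bits. Bhojraj [4] characterized it by Solovay tests and identified its restriction to the measures studied by Nies and Stephan [5].

These results show how much of the classical theory survives. They leave untouched one of its central theorems, due to Kučera [6] and Gács [7]: *every* sequence can be stored in a random one. The optimal classical overhead is logarithmic [8, 9], and resource-bounded versions have been studied recently [10]. We know of no noncommutative version. Conservation inequalities for quantum randomness deficiency [11] do not decide the matter, since their classical counterparts coexist with the Kučera–Gács theorem.

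In this paper we determine what random sequences of qubits can store:

1. No affine code, computable or not, stores all sequences of qubits in random ones, even with error below $1/4$ (Theorem V.1).
2. Non-affine codes do exist. They read $O(2^n)$ random qubits to return $n$ qubits, or $O(4^n\log n)$ to emit them as a stream (Theorem VI.1).
3. A single pure state defeats every decoder that reads $o(2^n)$ random qubits, and every streaming decoder that reads $o(4^n)$ (Theorem VI.2).

In the worst case, therefore, a random quantum oracle is about as long as a classical table of the amplitudes.

Sect. II recalls the classical theorem, and sect. III translates it into the language of Von Neumann algebras. Sect. IV builds our main tool, a projection of small trace on the environment of a decoder. Sects. V and VI contain the results.

## II. Coding into Martin-Löf random sequences

A sequence $Z\in\{0,1\}^\infty$ is Martin-Löf random if it lies in no set $\bigcap_i G_i$, where the $G_i$ are uniformly effectively open and of measure at most $2^{-i}$.

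**Theorem II.1 (of Kučera and Gács, in the form of [8, Lemma 1.2]).**

HP: $g$ is computable and increasing, and $\sum_{k\ge0} 2^{k-g(k)}<1/2$.

TH: There are a closed set $P$ of Martin-Löf random sequences and a Turing functional $\Gamma$ such that every sequence $X$ equals $\Gamma^Z$ for some $Z\in P$. To write $k$ bits, $\Gamma$ reads only the first $g(k)$ bits of its oracle.

One can take $g(k)=k+O(\log k)$. For us $g(k)=2k+3$ is enough.

The set $\{(Z,X):Z\in P,\ \Gamma^Z=X\}$ is compact, because of the bound $g$. Hence the leftmost code $Z(X)$ of $X$ is a Borel function of $X$.

## III. Coding in the language of Von Neumann algebras

Let $M_n=M_2(\mathbb C)^{\otimes n}$, let $\mathfrak A$ be the norm completion of $\bigcup_n M_n$, and let $\tau$ be its tracial state. A **sequence of qubits** is a state of $\mathfrak A$. The matrices in $\bigcup_nM_n$ with algebraic entries form a set $\mathfrak A_0$ of finitely describable objects.

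We let $\mathfrak A$ act on the space $H$ of its universal representation. Every state $\sigma$ is then given by a unit vector $\xi\in H$ and extends to the Von Neumann algebra $\mathfrak A''=\mathfrak A^{**}$.

**DEF III.1 (EFFECTIVE EFFECT).** An operator $T=\sup_sT_s\in\mathfrak A''$, where $(T_s)$ is a computable increasing sequence in $\mathfrak A_0$ with $0\le T_s\le1$. It is an *effective projection* if all the $T_s$ are projections.

**DEF III.2 (RANDOM SEQUENCE OF QUBITS [3]).** A *test* is a sequence of uniformly effective projections $G_i$ with $\tau(G_i)\le 2^{-i}$. The *non-random weight* of a state $\sigma$ is
$$\nu(\sigma)=\sup_{\text{tests}}\ \inf_i\ \sigma(G_i),$$
and $\sigma$ is *random* if $\nu(\sigma)=0$.

**Remark III.1.** The definition in [2] covers sets by algebras generated by sequences $(a_n)$ with $\sum\tau(a_n^*a_n)$ small. Rescaling the $a_n$ makes this sum as small as desired without changing the algebra. For this reason we follow [3].

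Probability measures on $\{0,1\}^\infty$ are identified with diagonal states. A measure concentrated on the Martin-Löf random sequences is a random state [4, 5].

To describe machines, put $K=\ell^2\otimes H$. We call $K$ the *environment*.

**DEF III.3 (EFFECTIVE OPERATION).** A contraction $V:H\to\mathbb C^N\otimes K$ of the form
$$V=\sum_x|x\rangle\otimes V_x,\qquad V_x\xi=(v_{x,1}\xi,\ v_{x,2}\xi,\ \dots),$$
where $(v_{x,j})$ is a computable family in $\mathfrak A_0$. For $\varphi\in\mathbb C^N$ we write $V_\varphi=(\langle\varphi|\otimes1)V$.

This covers every Turing machine that applies algebraic gates and measurements to the oracle chain and to fresh work qubits. The index $j$ lists the halting records, each together with a basis state of the work qubits. The matrix $v_{x,j}$ is the operator which that branch applies to the oracle. There is no time bound, and the machine may diverge.

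Moving some output qubits into the environment gives again an effective operation, after renumbering $j$.

**DEF III.4 (DECODER).** A uniformly computable sequence of effective operations $V^{(n)}:H\to(\mathbb C^2)^{\otimes n}\otimes K$, $n\ge1$. We put
$$\Phi_n(p)=V^{(n)*}(p\otimes1)V^{(n)},\qquad p\in M_n .$$

- The decoder has **use** $u$ if $u$ is a computable function and all entries of $V^{(n)}$ lie in $M_{u(n)}$.
- It is **streaming** if $V^{(n+1)}=(1\otimes U_n)V^{(n)}$ for some contractions $U_n:K\to\mathbb C^2\otimes K$. This holds for every machine that emits its output qubit by qubit and never touches an emitted qubit.
- Its **error** on the oracle $\sigma$, for the message $\rho$, is
$$\operatorname{err}(\sigma,\rho)=\sup\{\rho(p)-\sigma(\Phi_n(p)):\ n\ge1,\ p\in M_n\text{ a projection}\}.$$

If the decoder halts with certainty on $\sigma$, the error is the supremum over $n$ of the trace distance between its $n$-th output and $\rho|_{M_n}$.

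**Theorem III.1 (algebraic form of Theorem II.1).** There are a streaming decoder with use $n+O(\log n)$ and an affine map $\Lambda$ from diagonal states to random states such that $\operatorname{err}(\Lambda(\rho),\rho)=0$ for all diagonal $\rho$.

*Proof.* Let $\Lambda(\rho)$ be the image of the measure $\rho$ under $X\mapsto Z(X)$. The decoder measures the oracle in the standard basis and runs $\Gamma$. ∎

## IV. Noncommutative constructive measure theory on the environment

Let $\mathfrak B$ be the algebra of infinite matrices over $\mathfrak A_0$ with finitely many nonzero entries. It acts on $K$ and carries the trace $t(c)=\sum_j\tau(c_{jj})$. Let $P_s$ be the projection of $K$ onto its first $s$ coordinates.

The first lemma is an effective form of Cuculescu's construction [12].

**Lemma IV.1 (cutting off large values).**

HP: $(c_s)$ is a computable sequence of positive elements of $\mathfrak B$ with $c_s=P_sc_sP_s\le P_sc_{s+1}P_s$ and $t(c_s)\le\alpha$. The number $\theta>0$ is rational.

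TH: One can compute, uniformly in the data, increasing projections $e_s\le P_s$ in $\mathfrak B$ with
$$t(e_s)\le\alpha/\theta,\qquad(1-e_s)c_s(1-e_s)\le\theta .$$

*Proof.* Put $e_0=0$ and $e_s=e_{s-1}+d_s$, where $d_s$ is the spectral projection of $(1-e_{s-1})c_s(1-e_{s-1})$ for $(\theta,\infty)$. Spectral projections of algebraic Hermitian matrices can be computed exactly. We have $d_s\le P_s-e_{s-1}$, and the second inequality holds by construction.

For $j\le s$ we have $\theta d_j\le d_jc_jd_j\le d_jc_sd_j$. Taking traces and summing over $j$ gives $\theta\,t(e_s)\le t(e_sc_s)\le\alpha$. ∎

For effective projections and random states, the next lemma is Bhojraj's theorem on Solovay tests [4].

**Lemma IV.2 (of Borel–Cantelli type).**

HP: The $T_a$, $a\in\mathbb N$, are uniformly effective effects and $\sum_a\tau(T_a)<\infty$.

TH: $\limsup_a\sigma(T_a)\le\nu(\sigma)$ for every state $\sigma$.

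*Proof.* Let $\alpha>0$ be a rational bound for the sum. Apply Lemma IV.1 to the $1\times1$ matrices $c_s=\sum_{a\le s}T_{a,s}$, with $\theta=2^i\alpha$. The projections $G_i=\sup_se_s$ form a test.

Let $\xi$ represent $\sigma$ and put $\eta=(1-G_i)\xi$. Then $\langle\eta,c_s\eta\rangle\le\theta$ for all $s$, so $\sum_a\|T_a^{1/2}\eta\|^2\le\theta$. Therefore
$$\sigma(T_a)^{1/2}\le\|G_i\xi\|+\|T_a^{1/2}\eta\|\longrightarrow\sigma(G_i)^{1/2}\qquad(a\to\infty).$$
Now take the infimum over $i$. ∎

To an effective operation $V$ we associate the operator
$$C_V=\sum_xV_xV_x^*$$
on $K$. It is the partial trace of $VV^*$ over the output, and $0\le C_V\le N$. Informally, it counts the independent outputs that can occur together with a given state of the environment.

**Lemma IV.3 (of the heavy projection).**

HP: $V$ is an effective operation and $\theta>0$ is rational.

TH: (i) There is a projection $e=\sup_s e_s$ on $K$, where $(e_s)$ is a computable increasing sequence of projections in $\mathfrak B$, such that
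$$t(e_s)\le1/\theta,\qquad(1-e)\,C_V\,(1-e)\le\theta. \tag{4.1}$$

(ii) Let $y=\sup_sy_s$ for a computable increasing sequence of positive contractions $y_s$ that are $N\times N$ matrices over $\mathfrak B$. Then $V^*yV$ is an effective effect, and
$$\tau(V^*yV)\le\sup_s\,(\operatorname{Tr}\otimes t)(y_s).\tag{4.2}$$

Both statements are uniform in the data.

*Proof.* (i) The matrices $c_s=P_sC_VP_s$ are computable elements of $\mathfrak B$, and
$$t(c_s)=\tau\Big(\sum_x\sum_{j\le s}v_{x,j}^*v_{x,j}\Big)\le1 .$$
Apply Lemma IV.1. Since $(1-e_s)P_s\to1-e$ strongly, (4.1) follows.

(ii) Each $y_s$ involves finitely many coordinates. Hence $V^*y_sV=\tilde V^*y_s\tilde V$, where $\tilde V=(1\otimes P_{s'})V$ is a finite column over $\mathfrak A_0$. Cyclicity of the trace and $\tilde V\tilde V^*\le1$ give (4.2). ∎

We call $e$ the **$\theta$-heavy projection** of $V$. If the entries of $V$ lie in $M_m$, then $C_V$ and $e$ lie in $B(\ell^2)\otimes M_m$. Norms may then be computed with $\mathbb C^{2^m}$ in place of $H$.

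## V. Noncommutative affine codes and randomness

The naive extension of Theorem III.1 would simply delete the word "diagonal".

**Remark V.1.** The classical decoder replaces a codeword whenever it is found to be non-random, and it keeps a record of the replacements. The environment of an exact quantum code, however, must learn nothing about the decoded message [13]. The next theorem shows that this conflict cannot be avoided.

**Theorem V.1 (on the conservation of non-randomness).**

HP: $\Lambda$ is an arbitrary affine map from states of $\mathfrak A$ to states of $\mathfrak A$. Some decoder, with no bound on its use, satisfies $\operatorname{err}(\Lambda(\rho),\rho)\le\varepsilon<1/4$ for all $\rho$.

TH: (a) The codeword of $\rho_0=|000\cdots\rangle$ is not random. In fact
$$\nu(\Lambda(\rho_0))\ge(1-\varepsilon)(1-4\varepsilon).$$

(b) If $\varepsilon=0$ and the decoder is streaming, then $\nu(\Lambda(\rho))\ge\nu(\rho)$ for every $\rho$.

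*Proof.* The map $\Lambda$ extends to a positive linear map of $\mathfrak A^*$. Its adjoint $\Lambda^*$ is a positive unital map of $\mathfrak A''$.

For a projection $p\in M_n$, the hypothesis gives $\Lambda^*\Phi_n(p)\ge p-\varepsilon$. Applying this also to $1-p$, and using $\Phi_n(1)\le1$, we get $\|\Lambda^*\Phi_n(p)-p\|\le\varepsilon$. Hence $\|\Lambda^*\Phi_n(w)-w\|\le2\varepsilon$ for every self-adjoint unitary $w\in M_n$.

Kadison's inequality [14] states that $\Psi(x^2)\ge\Psi(x)^2$ for positive unital $\Psi$ and self-adjoint $x$. It gives
$$\Lambda^*(\Phi_n(w)^2)\ge(1-2\varepsilon)^2 .$$

Put $h_n=2^{-n}C_{V^{(n)}}\le1$. The average of $(w\otimes1)V^{(n)}V^{(n)*}(w\otimes1)$ over the $4^n$ Pauli strings $w$ is $1\otimes h_n$. So the average of $\Phi_n(w)^2$ is $V^{(n)*}(1\otimes h_n)V^{(n)}$. For every vector $\xi$ representing a codeword, we conclude that
$$\langle V^{(n)}\xi,(1\otimes h_n)V^{(n)}\xi\rangle\ge(1-2\varepsilon)^2.\tag{5.1}$$

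(a) Let $\xi$ represent $\sigma=\Lambda(\rho_0)$. Let $q_n=|0^n\rangle\langle0^n|$, let $e^{(n)}$ be the $n^2$-heavy projection of $V^{(n)}$, and put
$$T_n=V^{(n)*}(q_n\otimes e^{(n)})V^{(n)}.$$
By (4.2), $\tau(T_n)\le n^{-2}$.

Put $\zeta=(q_n\otimes1)V^{(n)}\xi$. The orthogonal remainder $V^{(n)}\xi-\zeta$ has squared norm at most $\varepsilon$. So (5.1) gives
$$\|(1\otimes h_n^{1/2})\zeta\|^2\ge(1-2\varepsilon)^2-\varepsilon=(1-\varepsilon)(1-4\varepsilon).$$
On the other hand, splitting $\zeta$ along $e^{(n)}$ and using (4.1),
$$\|(1\otimes h_n^{1/2})\zeta\|\le\sigma(T_n)^{1/2}+n2^{-n/2}.$$
Lemma IV.2 gives (a).

(b) Let $\xi$ represent $\sigma=\Lambda(\rho)$, and let $(G_i)$ be a test. Fix $i$. By repeating terms, write $G_{2i}=\sup_np_n$ with increasing projections $p_n\in M_n$ and $p_0=0$. Put $d_n=p_n-p_{n-1}$. Let $e^{(n)}$ now be the $2^{n-i}$-heavy projection of $V^{(n)}$, and put
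$$T_i=\sum_nV^{(n)*}(d_n\otimes e^{(n)})V^{(n)} .$$

Since the decoder is streaming, for $n\ge2$ we have
$$\Phi_n(d_n)+\Phi_n(1-p_n)=\Phi_n(1-p_{n-1})\le\Phi_{n-1}(1-p_{n-1}).$$
Telescoping gives $T_i\le\sum_n\Phi_n(d_n)\le1$. Thus the $T_i$ are uniformly effective effects, and by (4.2)
$$\tau(T_i)\le\sum_n2^n\tau(d_n)\,2^{i-n}=2^i\tau(G_{2i})\le2^{-i}.$$

With $\varepsilon=0$, (5.1) says that $1\otimes h_n$ fixes $V^{(n)}\xi$. It therefore fixes $\zeta_n=(d_n\otimes1)V^{(n)}\xi$. By (4.1),
$$\|(1\otimes(1-e^{(n)}))\zeta_n\|^2=\|(1\otimes(1-e^{(n)})h_n)\zeta_n\|^2\le2^{-i}\|\zeta_n\|^2 .$$
Since $\|\zeta_n\|^2=\rho(d_n)$, summing over $n$ gives $\sigma(T_i)\ge(1-2^{-i})\rho(G_{2i})$. By Lemma IV.2, $\nu(\sigma)\ge\inf_i\rho(G_i)$. ∎

## VI. The cost of storing a sequence of qubits in a random one

We now let the codeword depend on the message in an arbitrary way. A classical description of the message can then be stored.

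**Theorem VI.1 (on the sufficiency of exponential use).**

HP: $\varepsilon\in(0,1)$ is rational.

TH: There are a decoder with use $O(2^n\log(2/\varepsilon))$ and a streaming decoder with use $O(4^n\log(2n/\varepsilon))$. For each of them, every state $\rho$ has a random oracle $\sigma$ with $\operatorname{err}(\sigma,\rho)\le\varepsilon$.

*Proof.* For rational $\eta\in(0,1)$ one can compute an $\eta$-net, in operator norm, for the isometries $\mathbb C^d\to\mathbb C^{d'}$. Keep adding algebraic isometries at distance greater than $\eta$ from those already chosen, using Tarski's decision procedure to tell whether one exists. By comparison of volumes, this stops after at most $(3/\eta)^{2dd'}$ steps. Recall also that the trace distance of two pure states is at most the distance of their unit vectors.

For the first decoder, write $\rho|_{M_n}$ as a mixture of pure states, and sample one of them independently for each $n$. Round it to an $\varepsilon$-net of unit vectors. The index of the net point has $O(2^n\log(2/\varepsilon))$ bits. Let $X$ be the concatenation of these indices, and let $\sigma$ be the law of $Z(X)$, which is a random state. On input $n$, the decoder runs $\Gamma$ until the $n$-th index appears and then prepares that vector. The error is at most $\varepsilon$ by convexity.

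For the streaming decoder we use sequential generation as in [15]. Choose purifications $\Psi_n\in\mathbb C^{2^n}\otimes\mathbb C^{2^n}$ of $\rho|_{M_n}$, with $\Psi_0=1$. Since $\Psi_n$ also purifies $\rho|_{M_{n-1}}$, we have
$$\Psi_n=(1\otimes W_n)\Psi_{n-1}$$
for an isometry $W_n:\mathbb C^{2^{n-1}}\to\mathbb C^2\otimes\mathbb C^{2^n}$.

Round $W_n$ with $\eta_n=\varepsilon/(2n^2)$, which takes $O(4^n\log(2n/\varepsilon))$ bits. Let $X$ be the concatenation of the indices and take $Z(X)$ as the oracle. At step $n$ the decoder recovers the rounded isometry, applies it to its memory and emits one qubit. Its state vector stays within $\sum_j\eta_j<\varepsilon$ of $\Psi_n$.

In both cases the use is $g$ of the total length of the first $n$ indices, which has the stated order. ∎

Our main result is that a quantum oracle can do hardly any better.

**Theorem VI.2 (on the necessity of exponential use).** There is a pure state $\rho_*$ with the following property.

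HP: $\sigma$ is any random state, and the decoder is any decoder with use $u$.

TH: (a) If $\liminf_n u(n)/2^{n/L}=0$ for an integer $L\ge1$, then
$$\operatorname{err}(\sigma,\rho_*)\ge L/(L+1).$$

(b) If the decoder is streaming and $\liminf_n u(n)/4^n=0$, then
$$\operatorname{err}(\sigma,\rho_*)\ge1-\sqrt3/2>1/8 .$$

The state $\rho_*$ will be a product of blocks. Each block is a superposition of a known vector with generic ones. On the heavy part of the environment, the known vector gives a test against the oracle. On the remaining part, a short oracle cannot sustain the coherence of the superposition.

The second fact rests on the noncommutative Khintchine inequality, in the form of [16, Theorem 4.1.1]. For $d_1\times d_2$ matrices $B_k$ and independent random signs, or independent standard Gaussians, $\gamma_k$,
$$\mathbb E\Big\|\sum_k\gamma_kB_k\Big\|\le\sqrt{2v\ln(d_1+d_2)},\qquad v=\max\Big\{\Big\|\sum_k B_kB_k^*\Big\|,\Big\|\sum_k B_k^*B_k\Big\|\Big\}.\tag{6.1}$$

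In the next two lemmas, $a\ge0$ is the number of qubits that precede the block, and $\lambda=2^{a+1}$. For a unit vector $\psi$ on the qubits $a+1,\dots,n'$, put
$$F(\sigma,\psi)=\sigma\big(\Phi_{n'}(1\otimes|\psi\rangle\langle\psi|)\big).$$
This is the probability that the decoder delivers $\psi$ on that block.

**Lemma VI.1 (a hard block).**

HP: A decoder has use $u$, and $\liminf u(n)/2^{n/L}=0$.

TH: There are uniformly effective effects $T_a$ with $\tau(T_a)\le L/\lambda$, and unit vectors $\psi_a$ on finite blocks starting at qubit $a+1$, such that every state $\sigma$ satisfies
$$F(\sigma,\psi_a)\le\frac1{L+1}+L\big(\sigma(T_a)^{1/2}+3\lambda^{-1/2}\big).\tag{6.2}$$

*Proof.* Search for $n>a$ such that $m=\max(u(n),n)$ and $R=2^{\lfloor(n-a-1)/L\rfloor}$ satisfy $\lambda^2m\le R$. The search ends by hypothesis. Let $V$ be $V^{(n)}$ with the first $a$ output qubits moved into the environment.

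Since $1+R+\dots+R^L\le2^{n-a}$, we can compute disjoint sets $I_0,\dots,I_L$ of basis labels of the block with $|I_l|=R^l$. Let $Q_l$ be the projection onto the span of $I_l$.

*The effect.* For $l<L$ let $e^{(l)}$ be the $\lambda R^l$-heavy projection of $V$. Put
$$T_a=V^*\Big(\sum_{l<L}Q_l\otimes e^{(l)}\Big)V .$$
The operator in parentheses is a projection, and (4.2) gives $\tau(T_a)\le L/\lambda$.

*The vector.* With independent random signs $\gamma_x$, put
$$\varphi_l=R^{-l/2}\sum_{x\in I_l}\gamma_x|x\rangle,\qquad\psi_a=(L+1)^{-1/2}\sum_{l=0}^L\varphi_l .$$
For $l<l'$ consider
$$S_{ll'}=(1-e^{(l)})V_{\varphi_{l'}}=\sum_{x\in I_{l'}}\gamma_xB_x,\qquad B_x=R^{-l'/2}(1-e^{(l)})V_x .$$
We have $\sum B_x^*B_x\le R^{-l'}$, and (4.1) gives $\sum B_xB_x^*\le\lambda R^{l-l'}$. So $v\le\lambda/R\le1/(\lambda m)$.

The $B_x$ act on $\mathbb C^{2^m}$, and their ranges span at most $2^{n+m}$ dimensions. Hence $d_1+d_2\le8^m$, and (6.1) gives
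$$\mathbb E\|S_{ll'}\|\le\sqrt{6\ln2/\lambda}\le3\lambda^{-1/2}.$$
Fix signs for which $\sum_{l<l'}\|S_{ll'}\|\le3\binom{L+1}2\lambda^{-1/2}$. This choice does not depend on $\sigma$.

*The estimate.* Let $\xi$ represent $\sigma$ and put $g_l=V_{\varphi_l}\xi$. Then $\sum_l\|g_l\|^2\le1$, and $\|e^{(l)}g_l\|^2\le\sigma(T_a)$ for $l<L$. For $l<l'$, splitting along $e^{(l)}$ gives
$$|\langle g_l,g_{l'}\rangle|\le\sigma(T_a)^{1/2}+\|S_{ll'}\| .$$
Expanding $F(\sigma,\psi_a)=\|\sum_lg_l\|^2/(L+1)$ gives (6.2). ∎

A streaming decoder has to emit the first half of a block before it may read the longer part of the oracle allowed for the second half. The next lemma exploits this by entangling the two halves.

**Lemma VI.2 (a hard block for streaming decoders).**

HP: A streaming decoder has use $u$, and $\liminf u(n)/4^n=0$.

TH: There are uniformly effective effects $T_a$ with $\tau(T_a)\le1/\lambda$, and unit vectors $\psi_a$ on finite blocks starting at qubit $a+1$, such that for every state $\sigma$ the number $F=F(\sigma,\psi_a)$ satisfies
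$$F-\sqrt{1-F}\le\tfrac12+\sigma(T_a)^{1/2}+4\lambda^{-1/2}.\tag{6.3}$$

*Proof.* Search for $b\ge1$ such that $r=2^b$, $n=a+1+b$ and $m=\max(u(n),n)$ satisfy $\lambda^3m\le r^2$. The block consists of two registers:

- the first, $\mathbb C^2\otimes\mathbb C^r$, on the qubits $a+1,\dots,n$;
- the second, $\mathbb C^r$, on the qubits $n+1,\dots,n+b$.

Let $V$ and $V'$ be $V^{(n)}$ and $V^{(n+b)}$ with the first $a$ output qubits moved into the environment. By streaming, $V'=(1\otimes U)V$ for a contraction $U:K\to\mathbb C^r\otimes K$. From now on we omit identity tensor factors.

*The effect.* Count the second register of $V'$ as part of its environment. The associated operator of sect. IV is then $UC_VU^*$. Let $e$ be the corresponding $(\lambda/r)$-heavy projection on $\mathbb C^r\otimes K$. Put
$$\Omega=r^{-1/2}\sum_i|i\rangle|i\rangle,\qquad\chi_0=|0\rangle\otimes\Omega,\qquad T_a=V_{\chi_0}'^{\,*}\,\big(r^{-1}\operatorname{Tr}_{\mathbb C^r}e\big)\,V'_{\chi_0}.$$
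Lemma IV.3(ii), with $y=|\chi_0\rangle\langle\chi_0|\otimes r^{-1}\operatorname{Tr}_{\mathbb C^r}e$, shows that $T_a$ is an effective effect with $\tau(T_a)\le r^{-1}\cdot r/\lambda=1/\lambda$.

Let $f$ be the spectral projection of $C_V$ for $(\lambda^2/r,\infty)$. It lies in $B(\ell^2)\otimes M_m$ and need not be effective. Since $f\le(r/\lambda^2)C_V$, (4.1) gives
$$\|(1-e)Uf\|^2\le1/\lambda.\tag{6.4}$$

*The vector.* For a real orthogonal $r\times r$ matrix $W$, put
$$\chi_1=|1\rangle\otimes(W\otimes1)\Omega,\qquad\psi_a=(\chi_0+\chi_1)/\sqrt2 .$$
Let $Y=|0\rangle\langle1|\otimes W^T$ act on the first register. Then
$$V^*\big(Y\otimes(1-f)\big)V=\sum_{i,j}W_{ji}B_{ij},\qquad B_{ij}=V_{0i}^*(1-f)V_{1j}\in M_m .$$
Since $(1-f)C_V(1-f)\le\lambda^2/r$, both $\sum B_{ij}B_{ij}^*$ and $\sum B_{ij}^*B_{ij}$ are at most $\lambda^2/r$.

We choose $W$ by the Gaussian comparison of Marcus and Pisier [17]. Let $G$ be an $r\times r$ matrix with independent $N(0,1/r)$ entries, and write $G=W|G|$. Then $W$ is Haar distributed and independent of $|G|$, and $\mathbb E|G|=\beta\cdot1$ for a scalar $\beta$.

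With the normalized trace, $\mathbb E\operatorname{tr}|G|^2=1$ and $\mathbb E\operatorname{tr}|G|^4=2+1/r\le3$. Hölder's inequality therefore gives $\beta\ge3^{-1/2}$. Since $\mathbb E[G\mid W]=\beta W$, Jensen's inequality and (6.1) yield
$$\mathbb E\Big\|\sum W_{ji}B_{ij}\Big\|\le\sqrt3\;\mathbb E\Big\|\sum G_{ji}B_{ij}\Big\|\le\frac\lambda r\sqrt{6(m+1)\ln2}\le\frac{3\lambda\sqrt m}r\le3\lambda^{-1/2}.$$
Fix $W$ such that
$$\|V^*(Y\otimes(1-f))V\|\le3\lambda^{-1/2}.\tag{6.5}$$

*The estimate.* Let $\xi$ represent $\sigma$ and put $\zeta=V\xi$. Let $\zeta_0$ be the component of $\zeta$ in which the first qubit of the block is $0$.

The operator $\Pi=(1+Y+Y^*)/2$ is a projection on the first register, and it fixes $\psi_a$. Hence $F\le\|\Pi U\zeta\|^2\le\|\Pi\zeta\|^2$. Splitting along $f$ and using (6.5),
$$F\le\tfrac12+\operatorname{Re}\langle\zeta,Y\zeta\rangle\le\tfrac12+3\lambda^{-1/2}+\|f\zeta_0\|.\tag{6.6}$$

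Put $\kappa=\chi_0\otimes V'_{\chi_0}\xi$. The marginal of $\chi_0$ on the second register is $1/r$, so $\|e\kappa\|^2=\sigma(T_a)$. Together with (6.4), this gives
$$\|fU^*\kappa\|\le\sigma(T_a)^{1/2}+\lambda^{-1/2}.\tag{6.7}$$

Finally, $\langle U\zeta_0,\kappa\rangle=\|\kappa\|^2$, and
$$F\le\|\kappa\|^2+\|V'_{\chi_1}\xi\|^2\le\|\kappa\|^2+1-\|\zeta_0\|^2 .$$
It follows that
$$\|\zeta_0-U^*\kappa\|^2\le\|\zeta_0\|^2-\|\kappa\|^2\le1-F.\tag{6.8}$$
By (6.7) and (6.8), $\|f\zeta_0\|\le\sqrt{1-F}+\sigma(T_a)^{1/2}+\lambda^{-1/2}$. Inserting this into (6.6) gives (6.3). ∎

*Proof of Theorem VI.2.* Call a *requirement* either a triple (decoder, $u$, $L$) as in (a), or a pair (decoder, $u$) as in (b). There are countably many requirements. List them, not necessarily effectively, so that each occurs infinitely often.

Put $a_1=0$. At step $i$, take the vector $\psi_{a_i}$ that Lemma VI.1 or Lemma VI.2 gives for the $i$-th requirement, and let $a_{i+1}$ be the last site of its block. Let $\rho_*$ be the tensor product of these vector states. It is pure.

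Fix a requirement and a random state $\sigma$. The effects $T_a$ of this requirement are defined for all $a$, are uniformly effective, and have summable traces. So $\sigma(T_a)\to0$ by Lemma IV.2.

For infinitely many $a$, the state $\rho_*$ has the vector $\psi_a$ of this requirement as a factor. For these $a$,
$$\operatorname{err}(\sigma,\rho_*)\ge1-F(\sigma,\psi_a).$$

In case (a), (6.2) gives $\limsup_aF\le1/(L+1)$. In case (b), the function $F-\sqrt{1-F}$ is increasing and equals $1/2$ at $F=\sqrt3/2$, so (6.3) gives $\limsup_aF\le\sqrt3/2$. ∎

Theorems VI.1 and VI.2 together give the noncommutative counterpart of Theorem II.1.

**Corollary VI.1 (Kučera–Gács theorem for sequences of qubits).** Suppose that every sequence of qubits is to be recovered from a random one within a fixed error $\varepsilon$.

1. For $0<\varepsilon<1/2$, use $O(2^n)$ suffices and use $o(2^n)$ does not.
2. For streaming decoders and $0<\varepsilon\le1/8$, use $O(4^n\log n)$ suffices and use $o(4^n)$ does not.
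3. Use $2^{o(n)}$ suffices for no $\varepsilon<1$.

The positive statements hold with one decoder for all messages. The negative ones hold even if the decoder is chosen after the message.

**Remark VI.1.** We do not know whether the factor $\log n$ in item 2 can be removed, nor whether the exponents $1/L$ in Theorem VI.2(a) are optimal for $L\ge2$.
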